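\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\lra}{\longrightarrow}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pt}{{\Pi}t}
\DeclareMathOperator{\val}{val}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Remarks}{Remarks}
\newtheorem*{Definition}{Definition}

\begin{document}

\title[Jordan types without tree classes]{Jordan Types on Auslander-Reiten Components without Tree Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Farnsteiner, the stable Jordan types occurring in an infinite Auslander-Reiten component of a finite group scheme are governed by a single additive function. We give a short proof that needs neither Riedtmann's structure theorem nor the classification of Dynkin and Euclidean diagrams. Its main step is a minimal counterexample argument, which shows that additive functions on a connected graph are proportional.
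\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
Consider a finite group scheme $\cG$, defined over an algebraically closed field $k$ of positive characteristic $p$. The $\pi$-points of Friedlander and Pevtsova \cite{FPe1,FPe2} turn every $\cG$-module into a family of nilpotent operators, and hence into a family of Jordan types. Carlson, Friedlander and Pevtsova showed in \cite[(8.7)]{CFP} that the property of having constant Jordan type spreads through a component of the stable Auslander-Reiten quiver. Farnsteiner \cite[(3.1.1)]{Fa2} found the general rule behind this. If the almost split sequences of an infinite component $\Theta$ split along a $\pi$-point $\alpha_K$, then the number of Jordan blocks of size $i<p$ of a module $M\in\Theta$ is a product $d_i^\Theta(\alpha_K)f_\Theta(M)$, where $f_\Theta$ is an additive function that depends only on $\Theta$. The invariants of components introduced in \cite[\S3]{Fa2} derive from this factorization, which is also applied in \cite[(4.7)]{FPe3}.

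The proof in \cite{Fa2} proceeds by finding the shape of $\Theta$. An analogue \cite[(3.2),(3.3)]{Fa1} of Webb's theorem \cite{We}, resting on the classification by Happel, Preiser and Ringel \cite{HPR1,HPR2}, lists the possible tree classes. For each tree on the list, the additive functions are known to be the multiples of a particular one. That function is then lifted to the covering provided by Riedtmann's structure theorem \cite{Ri}, shown to be invariant under the covering group, and pushed down to $\Theta$.

The purpose of this note is to prove the same theorem without these steps. In Section \ref{S:G} we compare two additive functions $f$ and $g$ on a connected graph directly. Among the vertices next to which $g/f$ changes, we choose one where $(f,g)$ is lexicographically least, and we find a smaller one among its neighbors. A second short argument produces an additive function from a subadditive one whenever the graph is infinite. For the graphs treated in \cite{HPR1,HPR2}, both statements can be read off from the classification, so our contribution lies in the proofs. Their ingredients are classical: passing to the quotient $g/f$ is the usual way of proving that a Perron-Frobenius eigenvector is unique, and the concavity of subadditive functions along paths underlies the treatment of the infinite diagrams in \cite{HPR1}.

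Section \ref{S:R} supplies the two facts about $\pi$-points that we need. The arguments there are known ones, taken from \cite[\S2]{Fa2} and \cite[(8.5)]{CFP}, and are given in full. The idea of obtaining a subadditive function by restriction goes back to Okuyama \cite{Ok} for finite groups, and to \cite{Fa1} for group schemes. Farnsteiner's theorem is stated and proved in Section \ref{S:I}.

\bigskip

\section{Additive Functions on Graphs}\label{S:G}
We write $\NN=\{1,2,\ldots\}$ and $\NN_0=\NN\cup\{0\}$. In this note, a {\it graph} is a non-empty set $I$ of vertices together with a map $m : I\times I \lra \NN_0$ such that

(a) \ $m(x,y)\ne 0$ if and only if $m(y,x)\ne 0$, and

(b) \ the {\it valency} $\val(x) := \sum_{y\in I} m(x,y)$ is finite for every $x\in I$.

\noindent
We call $y$ a {\it neighbor} of $x$ if $m(x,y)\ne 0$. The map $m$ need not be symmetric, and a vertex may be its own neighbor. A {\it path} is a sequence of distinct vertices in which consecutive terms are neighbors. Throughout this section, $(I,m)$ is a connected graph.

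\bigskip

\begin{Definition} The {\it defect} of a function $f : I\lra \NN_0$ at $x\in I$ is
\[ \partial f(x) := 2f(x)-\sum_{y\in I} m(x,y)f(y).\]
The function $f$ is {\it subadditive} if $\partial f\ge 0$, and {\it additive} if $\partial f=0$. \end{Definition}

\bigskip
\noindent
If $f$ is subadditive and $y$ is a neighbor of $x$, then
\begin{equation}\label{E:one} f(y)\le 2f(x). \end{equation}
As $I$ is connected, a subadditive function is therefore either zero or everywhere positive. If $y$ and $z$ are distinct neighbors of $x$, we even have
\begin{equation}\label{E:two} f(y)+f(z)\le 2f(x). \end{equation}
The following result is the heart of the matter.

\bigskip

\begin{Proposition}\label{G1} If $f : I\lra\NN$ and $g : I\lra\NN_0$ are additive, then $q:=g/f$ is constant. \end{Proposition}

\begin{proof} Let $B$ be the set of those vertices $x$ that have a neighbor $y$ with $q(y)\ne q(x)$. We have to show that $B$ is empty. If it is not, choose $x\in B$ such that $(f(x),g(x))$ is lexicographically least. Additivity gives
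\[ \sum_{y\in I} m(x,y)f(y)\bigl(q(y)-q(x)\bigr) = 2g(x)-2f(x)q(x) = 0.\]
Not all terms of this sum vanish, so $x$ has neighbors $y,z$ with $q(y)<q(x)<q(z)$. Both belong to $B$, whence $f(y),f(z)\ge f(x)$. Now \eqref{E:two} forces $f(y)=f(x)$, and $q(y)<q(x)$ becomes $g(y)<g(x)$. This contradicts the choice of $x$. \end{proof}

\bigskip

\begin{Remark} The coefficient $2$ in the definition of the defect is essential. On the line $\ZZ$, the sequence $\ldots,5,2,1,1,2,5,\ldots$ and its shift are non-proportional positive solutions of $3f(n)=f(n\!-\!1)+f(n\!+\!1)$. \end{Remark}

\bigskip

\begin{Corollary}\label{G2} Suppose that there is an additive function $I\lra\NN$. Then there is a unique additive function $f : I\lra\NN$ such that every additive function $I\lra\NN_0$ belongs to $\NN_0f$. \end{Corollary}

\begin{proof} Divide the given function by the greatest common divisor of its values, and call the result $f$. By Proposition \ref{G1}, an additive function $g : I\lra\NN_0$ has the form $\frac{a}{b}f$ with coprime $a\in\NN_0$ and $b\in\NN$. Then $b$ divides every value of $f$, so $b=1$. Two functions with the stated property are integral multiples of each other and thus coincide. \end{proof}

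\bigskip
\noindent
On an infinite graph, the hypothesis of the Corollary can be relaxed.

\bigskip

\begin{Proposition}\label{G3} If $I$ is infinite and there is a subadditive function $I\lra\NN$, then there is an additive function $I\lra\NN$. \end{Proposition}

\begin{proof} Let $D$ be the set of vertices at which some subadditive function $I\lra\NN$ has positive defect. If $D$ is empty, we are done. Otherwise, take $x\in D$ and a subadditive $f : I\lra\NN$ with $\partial f(x)\ge 1$. Let $\chi$ be the characteristic function of $\{x\}$. The function $2f-\chi$ takes values in $\NN$, and
\[ \partial(2f-\chi)(y) = 2\bigl(\partial f(y)-\chi(y)\bigr)+m(y,x) \ge m(y,x) \ \ \ \ \forall \ y\in I.\]
Hence $D$ contains all neighbors of $x$. Since $I$ is connected, $D=I$.

With $x$ and $f$ as before, we claim that $\val(x)\le 2$. Suppose first that $f(y)<f(x)$ for every neighbor $y$ of $x$. By \eqref{E:two}, the successive differences of $f$ along a path do not increase, so $f$ decreases strictly along every path starting at $x$. All such paths then have length less than $f(x)$, which is impossible because $I$ is infinite, connected and has finite valencies. Thus one neighbor $y$ of $x$ satisfies $f(y)\ge f(x)$, while \eqref{E:one} gives $f(z)\ge\frac12 f(x)$ for every neighbor $z$. It follows that
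\[ 2f(x) > \sum_{z\in I}m(x,z)f(z) \ge f(x)+\tfrac12\bigl(\val(x)-1\bigr)f(x),\]
which proves the claim.

Every vertex therefore has valency $1$ or $2$. If all valencies equal $2$, the constant function $1$ is additive. Otherwise, start at a vertex $x_1$ of valency $1$. As $I$ is infinite and connected, we successively find new vertices $x_2,x_3,\ldots$ with $x_{n+1}$ a neighbor of $x_n$. For $n\ge 2$, the bound on the valency shows that $x_{n\pm1}$ are the only neighbors of $x_n$ and that $m(x_n,x_{n\pm1})=1$. Hence the $x_n$ exhaust $I$, and $x_n\mapsto n$ is additive. \end{proof}

\bigskip

\section{Restriction along $\pi$-Points}\label{S:R}
From now on, $\cG$ is a finite group scheme over the algebraically closed field $k$ of characteristic $p>0$, and $k\cG$ is its algebra of measures. All modules are finite-dimensional. We use the notation of \cite{Fa2}.

For a field extension $K$ of $k$, put $K\cG:=k\cG\otimes_kK$, $M_K:=M\otimes_kK$ and $\fA_{p,K}:=K[t]/(t^p)$. The indecomposable $\fA_{p,K}$-modules are the $[i]:=K[t]/(t^i)$ with $1\le i\le p$, and only $[p]$ is projective. A {\it $\pi$-point} is a left flat homomorphism of $K$-algebras $\alpha_K : \fA_{p,K}\lra K\cG$ whose image lies in $K\cU$ for some abelian unipotent subgroup $\cU\subseteq\cG_K$. The functor $M\mapsto\alpha_K^\ast(M_K)$ is exact, and by flatness it preserves projectivity. We define $\alpha_{K,i}(M)$ and $\alpha_{K,<p}(M)$ by
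\[ \alpha_K^\ast(M_K)\cong\bigoplus_{i=1}^p\alpha_{K,i}(M)[i] \ \ \ \text{and} \ \ \ \alpha_{K,<p}(M):=\dim_kM-p\,\alpha_{K,p}(M).\]

The vertices of the stable Auslander-Reiten quiver $\Gamma_s(\cG)$ are the isomorphism classes of the non-projective indecomposable $\cG$-modules. For a vertex $M$, let
\[ \fE_M \ \ : \ \ (0)\lra\tau(M)\lra E_M\stackrel{\pi}{\lra}M\lra(0)\]
be the almost split sequence ending in $M$. Thus, every homomorphism to $M$ that is not split surjective factors through $\pi$. For a second vertex $N$, we let $e(M,N)$ be the multiplicity of $N$ as a direct summand of $E_M$. There is an arrow $N\rightarrow M$ exactly when $e(M,N)\ne0$.

Apart from the Krull-Remak-Schmidt theorem and elementary homological algebra, we rely on three published facts.

\medskip

(F1) \ The quiver $\Gamma_s(\cG)$ is a locally finite valued stable translation quiver. In particular, $\tau$ permutes the vertices of every infinite component, $e(\tau(M),\tau(N))=e(M,N)$, and $e(M,N)\ne0$ if and only if $e(N,\tau(M))\ne0$. See \cite[Chaps.~V, VII]{ARS} and \cite[(4.15)]{Be}.

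\smallskip

(F2) \ There is a one-dimensional $\cG$-module $L$ such that $\tau(M)\cong L\otimes_k\Omega^2(M)$ for every vertex $M$, where $\Omega$ is the Heller operator. This is the formula $\tau=\nu\circ\Omega^2$ for self-injective algebras \cite[(IV.3.7)]{ARS}, combined with the description of the Nakayama functor $\nu$ of $k\cG$ as a twist by a character \cite[(1.5)]{FMS}.

\smallskip

(F3) \ For every non-projective $\cG$-module $M$, there is a $\pi$-point $\alpha_k : \fA_{p,k}\lra k\cG$, defined over $k$, such that $\alpha_k^\ast(M)$ is not projective. See \cite[(5.6)]{FPe1} with its erratum, or \cite[(4.7),(5.3)]{FPe2}.

\bigskip

\begin{Definition} Let $\Theta\subseteq\Gamma_s(\cG)$ be a component.

(1) \ A function $f : \Theta\lra\NN_0$ on the vertices of $\Theta$ is {\it subadditive} if
\begin{equation}\label{E:mesh} f(M)+f(\tau(M))\ge\sum_{N\in\Theta}e(M,N)f(N) \ \ \ \ \forall \ M\in\Theta, \end{equation}
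and {\it additive} if equality always holds. It is {\it $\tau$-invariant} if $f\circ\tau=f$.

(2) \ We let $\Pt(\cG,\Theta)$ be the set of those $\pi$-points $\alpha_K$ for which $\alpha_K^\ast(\fE_M\otimes_kK)$ splits for all $M\in\Theta$. \end{Definition}

\bigskip

\begin{Lemma}\label{R1} Let $\alpha_K$ be a $\pi$-point, $\Theta\subseteq\Gamma_s(\cG)$ an infinite component, and $1\le i\le p\!-\!1$.

{\rm (1)} \ The function $\alpha_{K,i} : \Theta\lra\NN_0$ is $\tau$-invariant.

{\rm (2)} \ If $\alpha_K\in\Pt(\cG,\Theta)$, then it is also additive. \end{Lemma}

\begin{proof} (1) A unipotent group acts trivially on the one-dimensional module $L_K$. Since $\alpha_K$ factors through such a group, (F2) yields $\alpha_K^\ast(\tau(M)_K)\cong\alpha_K^\ast(\Omega^2(M)_K)$. Restricting a projective resolution of $M$ and applying Schanuel's lemma, we see that this module agrees with $\Omega^2(\alpha_K^\ast(M_K))$ up to projective summands. It remains to note that $\Omega([j])\cong[p\!-\!j]$, and hence $\Omega^2([j])\cong[j]$, for $1\le j\le p\!-\!1$.

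(2) The splitting gives $\alpha_{K,i}(M)+\alpha_{K,i}(\tau(M))=\alpha_{K,i}(E_M)$. The right-hand side equals $\sum_Ne(M,N)\alpha_{K,i}(N)$, because $\alpha_{K,i}$ vanishes on projective modules. \end{proof}

\bigskip
\noindent
Without the splitting hypothesis, the total number of non-projective blocks is still close to being additive. We only need this for $K=k$.

\bigskip

\begin{Lemma}\label{R2} Let $\alpha_k : \fA_{p,k}\lra k\cG$ be a $\pi$-point, $\Theta\subseteq\Gamma_s(\cG)$ an infinite component. Then $\psi:=\sum_{i=1}^{p-1}\alpha_{k,i}$ is a $\tau$-invariant subadditive function on $\Theta$, for which \eqref{E:mesh} is strict at only finitely many vertices. \end{Lemma}

\begin{proof} Invariance follows from Lemma \ref{R1}. Put $A:=\fA_{p,k}$. The space $\Ext^1_A(k,[i])$ is one-dimensional for $i<p$ and zero for $i=p$, so that $\psi(X)=\dim_k\Ext^1_A(k,\alpha_k^\ast(X))$ for every $\cG$-module $X$. The long exact sequence gives
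\[ \psi(M)+\psi(\tau(M))\ge\psi(E_M)=\sum_{N\in\Theta}e(M,N)\psi(N),\]
with equality if $\alpha_k^\ast(\fE_M)$ splits.

Suppose that $\alpha_k^\ast(\fE_M)$ does not split, and let $\mu : k\cG\otimes_A\alpha_k^\ast(M)\lra M$ be the multiplication map. A factorization $\mu=\pi\circ\omega$ would provide an $A$-linear section $v\mapsto\omega(1\otimes v)$ of $\pi$. Hence $\mu$ does not factor through $\pi$, and so it is split surjective. Consequently, $M$ is one of the finitely many indecomposable summands of $\bigoplus_{j=1}^pk\cG\otimes_A[j]$. \end{proof}

\bigskip

\section{The Invariants of an Infinite Component}\label{S:I}
Part (2) of the following result is \cite[(3.1.1)]{Fa2}. Part (1) shows that our function $f_\Theta$ is the one constructed there.

\bigskip

\begin{Theorem}\label{I1} For every infinite component $\Theta\subseteq\Gamma_s(\cG)$, the following statements hold:

{\rm (1)} \ There is a unique $\tau$-invariant additive function $f_\Theta : \Theta\lra\NN$ such that every $\tau$-invariant additive function $\Theta\lra\NN_0$ belongs to $\NN_0f_\Theta$.

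{\rm (2)} \ There is a function $d^\Theta : \Pt(\cG,\Theta)\lra\NN_0^p$ such that
\[ \alpha_{K,i}(M)=d_i^\Theta(\alpha_K)f_\Theta(M) \ \ \ (1\le i\le p\!-\!1) \ \ \ \text{and} \ \ \ \alpha_{K,<p}(M)=d_p^\Theta(\alpha_K)f_\Theta(M)\]
for all $M\in\Theta$ and $\alpha_K\in\Pt(\cG,\Theta)$. \end{Theorem}

\begin{proof} (1) Let $I$ be the set of $\tau$-orbits $\bar M$ of the vertices $M\in\Theta$, and put
\[ m(\bar M,\bar N):=\sum_{N'\in\bar N}e(M,N').\]
By (F1), this does not depend on the choice of $M\in\bar M$, and $(I,m)$ is a connected graph. The $\tau$-invariant functions on $\Theta$ are the functions on $I$, and $\partial f(\bar M)$ is the difference of the two sides of \eqref{E:mesh}. In view of Corollary \ref{G2}, we only have to find one additive function $I\lra\NN$.

Use (F3) to choose a $\pi$-point $\alpha_k$ along which some module of $\Theta$ is not projective. The function $\psi$ of Lemma \ref{R2} is then subadditive and non-zero on $I$, hence everywhere positive. If it is additive, we are done. If not, the vertices of $\Theta$ at which \eqref{E:mesh} is strict form a non-empty, finite, $\tau$-stable set, so that some $\tau$-orbit is finite. Whenever $\tau^r$ fixes a vertex, it permutes the finitely many vertices joined to it by an arrow, and their orbits are finite as well. Since $\Theta$ is connected, all orbits are finite. As $\Theta$ is infinite, so is $I$, and Proposition \ref{G3} supplies the required function.

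(2) Let $\alpha_K\in\Pt(\cG,\Theta)$ and $1\le i\le p\!-\!1$. By Lemma \ref{R1} and part (1), we have $\alpha_{K,i}=d_i^\Theta(\alpha_K)f_\Theta$ on $\Theta$ for some $d_i^\Theta(\alpha_K)\in\NN_0$. Since $\alpha_{K,<p}=\sum_{i=1}^{p-1}i\,\alpha_{K,i}$, the last formula holds with $d_p^\Theta(\alpha_K):=\sum_{i=1}^{p-1}i\,d_i^\Theta(\alpha_K)$. \end{proof}

\bigskip

\begin{Remarks} (1) Suppose that some module of $\Theta$ is non-projective along some $\alpha_K\in\Pt(\cG,\Theta)$. Then $\alpha_{K,<p}$ is itself a positive additive function on $I$, and the Theorem follows from Corollary \ref{G2} and Lemma \ref{R1} alone. Proposition \ref{G3}, Lemma \ref{R2} and (F3) serve only to provide $f_\Theta$ in the remaining case, where the formulas of part (2) read $0=0$.

(2) A $\tau$-invariant additive function that takes the value $1$ must equal $f_\Theta$. Thus $f_\Theta$ is the quasi-length if $\Theta$ has tree class $A_\infty$, and it is the constant $1$ for the tree classes $A_\infty^\infty$ and $\tilde A_{12}$, in agreement with \cite[(3.1.2)]{Fa2}. Our argument does not determine which tree classes occur. For statements of that kind, such as the bound in \cite[(3.2.2)]{Fa2}, one still appeals to the classification. \end{Remarks}

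\bigskip

\end{document}
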